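\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vp}{\varphi}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmMT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{examples}[thm]{Examples}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ramsey-Classification and End Extensions]{Ramsey-Classification Theorems with Parameters and their Applications to End Extensions of Models of Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

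\begin{abstract}
Prompted by the question of which finite lattices occur as lattices of intermediate models of elementary end extensions of models of Peano arithmetic, we build spaces of block sequences over a set of parameters and prove a Ramsey-classification theorem for them.
Combining it with a new restriction on cuts, we answer the question for modular lattices.
A finite modular lattice occurs over some model if and only if it occurs over every model, and this happens exactly when it has a chain of neutral elements from $0$ to $1$ whose successive intervals each have a single atom.
The chain condition is sufficient for arbitrary finite lattices.
Under CH, it also characterizes the finite modular lattices of submodels of ultrapowers of $\bN$.
\end{abstract}

\maketitle

\section{Overview}

This paper carries a method of Dobrinen and Todorcevic \cite{DT} from the theory of ultrafilters to the theory of end extensions.
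They build a hierarchy of spaces whose members are sequences of growing finite blocks.
A finite canonization theorem for the blocks leads to a Ramsey-classification theorem for the space, and the structure below a generic ultrafilter is then read off from the canonical equivalence relations.

We use this plan to construct an end extension one layer at a time.
A model in the new layer may have to contain a prescribed part of the earlier layers, so our blocks lie over a set of parameters which describes those layers.
In Theorem \ref{thm.class}, we canonize functions over all parameters at once, without shrinking the parameter set, and in such a way that the value of a function determines the required part of the parameter.
Theorem \ref{thm.suff} then shows that every finite lattice with a \emph{layering} (Definition \ref{defn.layering}) is realized by an end extension of every model of arithmetic, countable or not.

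The converse needs a different idea, since the classical conditions of Blass and Gaifman turn out to be insufficient even for a modular lattice with seven elements.
Theorems \ref{thm.bounded} and \ref{thm.SD} give a further condition: initial segments obey a semidistributive law.
It is proved by thinning a definable graph until it becomes a forest.
In a modular lattice, the law forces the initial segments to form a layering.

Together, these results settle the end extension problem for finite modular lattices.
We do not settle it for all finite lattices.
Outside the modular case, we obtain a sufficient condition and new necessary conditions, but no characterization.

\section{Introduction, Background and Definitions}

Unless stated otherwise, models are models of $\PA$ and extensions are elementary.
For $M\preccurlyeq N$, the \emph{interstructure lattice} $\Lt(N/M)$ consists of all $K$ with $M\preccurlyeq K\preccurlyeq N$, ordered by inclusion.
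$N$ is an \emph{end extension} if $M$ is an initial segment of $N$.
It is \emph{conservative} if every parametrically definable subset of $N$ meets $M$ in a parametrically definable subset of $M$.
Conservative extensions are end extensions.
We refer to \cite{KS} for the general theory and to \cite{AK} for a recent survey.

The following problem grew out of work of Gaifman \cite{Gaifman}, Paris \cite{Paris} and Wilkie \cite{Wilkie}.

\begin{problem}[{\cite[Problem 8]{Kossak}}]\label{prob}
For which finite lattices $L$ does every model $M$ have an end extension $N$ with $\Lt(N/M)\cong L$?
For which does every countable model have one?
\end{problem}

The distributive case was conjectured by Gaifman and settled in the 1970s.

\begin{thm}[Schmerl \cite{S78}, Mills \cite{Mills}]\label{thm.dist}
For each finite distributive lattice $D$, every model $M$ has an end extension $N$ with $\Lt(N/M)\cong D$.
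\end{thm}

Nondistributive lattices behave less uniformly.

\begin{thm}[see {\cite[Section 4]{AK}}]\label{thm.known}
\
\begin{enumerate}
\item \textup{(Gaifman, Paris)} No end extension realizes the diamond $\mathbf{M}_3$.
\item \textup{(Wilkie)} No end extension realizes the hexagon.
\item \textup{(Wilkie)} Every countable model has an end extension realizing the pentagon $\mathbf{N}_5$.
\item Some uncountable models have no end extension realizing $\mathbf{N}_5$.
\end{enumerate}
\end{thm}

Parts (1) and (2) follow from the conditions of Blass and Gaifman, recalled in Theorem \ref{thm.BG}.
Further restrictions concerning the pentagon appear in \cite[Section 4.6]{KS} and \cite{S19}.
On the constructive side, the work closest to ours is that of Schmerl \cite{S86,S93}.
He introduced canonical partition properties of lattice representations, and used them to realize many lattices, $\mathbf{M}_3$ among them, by cofinal extensions.
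We know of no earlier solution of Problem \ref{prob} for a variety of lattices larger than the distributive one.

An element $e$ of a lattice $L$ is \emph{neutral} if $x\mapsto(x\vee e,x\wedge e)$ is a lattice embedding of $L$ into $L\times L$.

\begin{defn}\label{defn.layering}
A \emph{layering} of a finite lattice is a chain $0=e_0<\dots<e_n=1$ of neutral elements such that each interval $[e_{i-1},e_i]$ has exactly one atom.
\end{defn}

\begin{thmMT}
For a finite modular lattice $L$, the following are equivalent.
\begin{enumerate}
\item Some model $M$ has an end extension $N$ with $\Lt(N/M)\cong L$.
\item Every countable model has such an end extension.
\item Every model has such an end extension.
\item Every model has such an extension which is conservative.
\item $L$ has a layering.
\end{enumerate}
The implication from \textup{(5)} to \textup{(4)} holds for every finite lattice.
\end{thmMT}

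Section \ref{sec.tools} collects the results we quote.
The spaces are constructed in Section \ref{sec.space}, and the canonization theorems are proved in Sections \ref{sec.finite} and \ref{sec.class}.
Section \ref{sec.cuts} contains the necessary conditions.
The Main Theorem and its analogue for ultrafilters are proved in Section \ref{sec.main}.

\section{Definitions and Theorems for Cuts and Parameter Words}\label{sec.tools}

Let $M\preccurlyeq N$.
\emph{Definable} will mean definable in $M$ with parameters, and a definable set or function is identified with its interpretation in $N$.
We write $M(a)=\{f(a):f\text{ is definable}\}$.
If $\Lt(N/M)$ is finite, then each of its members has this form.
We use the following observation freely.
If $a$ lies in a definable set on which $f(s)=f(s')$ implies $g(s)=g(s')$, where $f$ and $g$ are definable, then $g(a)\in M(f(a))$.

A \emph{cut} is a member of $\Lt(N/M)$ which is an initial segment of $N$.
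The cuts form a chain.

\begin{thm}[Gaifman, Blass \cite{Blass}; see {\cite[Section 4.2]{KS}}]\label{thm.BG}
\
\begin{enumerate}
\item The downward closure in $N$ of a member of $\Lt(N/M)$ is a cut.
\item If $e$ is a cut and $x\le y\le x\vee e$, then $y=x\vee(y\wedge e)$.
\item If $\Lt(N/M)$ is finite and $e'<e$ are consecutive cuts, then there is a least $\mu\le e$ such that $\mu\not\le e'$.
\end{enumerate}
\end{thm}

To see (2) in this form, write $b\in y$ as $f(a,z)$ with $a\in x$ and $z\in e$; the least such $z$ lies in $y\wedge e$.
In (3), $\mu$ is cofinal in $e$, and $\mu\le M(b)$ for each $b\in e\setminus e'$.
Also, $x\wedge e\le e'$ whenever $\mu\not\le x$.
The theorem remains true for models of \emph{full arithmetic}, the theory of $\bN$ with all functions named.

Call an element $e$ of a lattice \emph{semidistributive} if
\begin{equation}
x\vee e=y\vee e\quad\Longrightarrow\quad(x\wedge y)\vee e=x\vee e.
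\end{equation}
In a finite lattice, this says that each \emph{$e$-class} $\{x:x\vee e=X\}$, $X\ge e$, has a least member.

\begin{fact}\label{fact.neutral}
In a modular lattice, semidistributive elements are neutral.
\end{fact}

\begin{proof}
Given $x,y$, let $Z=(x\vee e)\wedge(y\vee e)$.
By modularity, $(x\wedge Z)\vee e=Z=(y\wedge Z)\vee e$.
Hence $Z=(x\wedge y\wedge Z)\vee e=(x\wedge y)\vee e$.
Thus $e$ is a distributive element, and distributive elements of modular lattices are neutral \cite[Section III.2]{Gratzer}.
\end{proof}

Let $A$ be a finite nonempty set.
A \emph{$k$-parameter word} of length $n$ is a word over $A\cup\{x_1,\dots,x_k\}$ in which all the variables occur, their first occurrences being in increasing order.
Substitution makes it a map $A^k\to A^n$, and parameter words are closed under composition.

\begin{thm}[Graham--Rothschild \cite{GR}]\label{thm.GR}
Given $A$, $k\le n$ and $c$, there is an $n'$ such that for each $c$-coloring of the $k$-parameter words of length $n'$, there is an $n$-parameter word $\psi$ of length $n'$ for which all $k$-parameter words $\psi\circ\omega$ have the same color.
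\end{thm}

This theorem is provable in $\PA$, by the argument in \cite{Shelah}.
The finite combinatorics in Sections \ref{sec.space} and \ref{sec.finite} uses only this theorem and explicit finite recursions.
It therefore holds in every model $M$, with ``finite'' understood in the sense of $M$.

\section{Construction of the blocks and the spaces $\cR(Q,P)$}\label{sec.space}

Fix a finite lattice $Q$ with least element $m$ and greatest element $1$.

\begin{defn}
A \emph{$Q$-set} is a finite nonempty set $B$ with a symmetric map $d:B^2\to Q$ such that $d(a,b)=1$ iff $a=b$, and
\begin{equation}\label{eq.triangle}
d(a,c)\ge d(a,b)\wedge d(b,c).
\end{equation}
For $X\in Q$, write $a\mathrel{E_X}b$ iff $d(a,b)\ge X$.
These are the \emph{canonical equivalence relations} on $B$.
An \emph{embedding} is a map preserving $d$.
\end{defn}

Products of $Q$-sets are $Q$-sets, with $d$ the meet over the coordinates.
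Parameter words are embeddings between powers.
If $m\ne1$, disjoint unions are $Q$-sets, with $d=m$ between different parts.
If $m=1$, all $Q$-sets are singletons.
Let $\hat Q$ be the $Q$-set on $Q$ with $d(X,Y)=X\wedge Y$ for $X\ne Y$.
Note that $d(X,1)=X$ for all $X\in\hat Q$.

The next construction is in the spirit of those in \cite{Pudlak} and \cite{Lerman}.

\begin{lem}\label{lem.glue}
Let $b,b',c,c'$ be points of a $Q$-set $B$, with $c\ne c'$ and $d(b,b')\le d(c,c')$.
Then there are a $Q$-set $B'\supseteq B$ and embeddings $g_1,g_2,g_3:B\to B'$ such that
\begin{equation}\label{eq.glue}
c=g_1(b),\quad g_1(b')=g_2(b),\quad g_2(b')=g_3(b),\quad g_3(b')=c'.
\end{equation}
\end{lem}

\begin{proof}
Let $W=d(b,b')$. Since $W<1$, we have $b\ne b'$.
Form $B'$ from $B$ and three new copies of $B$ by making the identifications \eqref{eq.glue}.
This gives four \emph{pieces}, arranged in a cycle and meeting in four \emph{joints}.
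The two joints of any piece have $d\ge W$.
So for $x\in B'$, the element $w(x)=W\wedge d(x,J)$ is the same for all joints $J$ sharing a piece with $x$.

For $x\ne y$, a \emph{route} from $x$ to $y$ is a sequence of distinct points in which each step stays within a piece and consecutive steps use different pieces.
Its inner points are joints.
Its \emph{value} is the meet of $d$ over its steps.
Every route has value at least $w(x)\wedge w(y)$.
Equality holds if the route crosses a new copy from one joint to the other.

If $x$ and $y$ share a piece, then every route other than the single step crosses a new copy.
Otherwise, there are just two routes, one in each direction around the cycle, and at least one of them crosses a new copy.
In either case there is a largest value of a route, which we call $d(x,y)$.
This extends the given $d$ on each piece, and $d(x,y)<1$.

Finally, taking shortest chains shows that $d(x,y)\ge X$ iff $x$ and $y$ are related by the transitive closure of the relations $E_X$ on the pieces.
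This gives \eqref{eq.triangle}.
\end{proof}

We now bring in the parameters.

\begin{defn}
A \emph{parameter set} is a set $P$ with equivalence relations $\equiv_X$, $X\in Q$, such that $\equiv_{X\vee Y}$ is the intersection of $\equiv_X$ and $\equiv_Y$.
For $Q$-sets $B$ and $C$, a \emph{fibered embedding} $P\times B\to P\times C$ is a map $(p,b)\mapsto(p,\vp_p(b))$ such that, whenever $p\equiv_Xp'$,
\begin{equation}
b\mathrel{E_X}b'\iff\vp_p(b)\mathrel{E_X}\vp_{p'}(b').
\end{equation}
\end{defn}

For the rest of this section, work in a model $M$, and let $P$ be a nonempty definable parameter set.
Fix a definable $\rho:M\to P$ taking each value in $P$ unboundedly often, and let
\begin{equation}
P_j=\{p\in P:p<j\text{ and }p\equiv_m\rho(j)\}.
\end{equation}
Fix a definable sequence of $Q$-sets $\hat Q\sse B_0\sse B_1\sse\cdots$ such that every $Q$-set embeds into some $B_j$, and $E_X$ has at least $j+3$ classes in $B_j$ for each $X>m$.
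Disjoint unions provide such a sequence when $m\ne1$.

\begin{defn}[The space $\cR(Q,P)$]
The \emph{$j$-th block} is $\bT(j)=\{j\}\times P_j\times B_j$, and $\bT=\bigcup_{j\in M}\bT(j)$.
The sets $\{j\}\times\{p\}\times B_j$, $p\in P_j$, are its \emph{fibers}.
The members of $\cR(Q,P)$ are the definable maps $\vp:\bT\to\bT$ of the form
\begin{equation}
\vp(j,p,b)=(\nu(j),p,\vp_{j,p}(b)),
\end{equation}
where $\nu$ is strictly increasing, $\rho(\nu(j))\equiv_m\rho(j)$, and for each $j$ the maps $\vp_{j,p}$ form a fibered embedding $P_j\times B_j\to P_j\times B_{\nu(j)}$.
For $X\in Q$, let
\begin{equation}
(j,p,b)\sim_X(j',p',b')\iff j=j',\ p\equiv_Xp'\text{ and }b\mathrel{E_X}b'.
\end{equation}
\end{defn}

Here $P_j\sse P_{\nu(j)}$, since $\nu(j)\ge j$.
The space is closed under composition, and its members preserve and reflect each $\sim_X$.
Their ranges play the part of the subtrees of $\bT_\alpha$ in \cite{DT}.

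\section{Finite canonization theorems for $Q$-sets}\label{sec.finite}

For an equivalence relation $\theta$ on $A$, let $\theta^k$ be the coordinatewise relation on $A^k$.
When $I$ is a singleton, the next lemma is the canonical Hales--Jewett theorem of Pr\"omel and Voigt \cite{PV}.

\begin{lem}\label{lem.HJ}
Given finite nonempty sets $A$ and $I$ and $n\ge1$, there is an $n'$ with the following property.
For each function $f$ on $I\times A^{n'}$, there are an $n$-parameter word $\chi$ of length $n'$ and equivalence relations $\theta_i$ on $A$, $i\in I$, such that for all $i,i'\in I$ and $w,w'\in A^n$,
\begin{enumerate}
\item if $w\mathrel{\theta_i^n}w'$, then $f(i,\chi(w))=f(i,\chi(w'))$;
\item if $f(i,\chi(w))=f(i',\chi(w'))$, then $w\mathrel{\theta_i^n}w'$.
\end{enumerate}
\end{lem}

\begin{proof}
Color a $k$-parameter word $\omega$ of length $n'$ by the kernel of the map $(i,u)\mapsto f(i,\omega(u))$ on $I\times A^k$.
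For large enough $n'$, repeated use of Theorem \ref{thm.GR} gives an $(n+1)$-parameter word $\psi$ which is homogeneous for each $1\le k\le n$.
Write $f_i(v)=f(i,\psi(v))$.
Let $\theta_i$ be the kernel of $f_i\circ\omega$, for any one-parameter word $\omega$ of length $n+1$.
Fix $a_0\in A$, and let $\chi(w)=\psi(w^\frown a_0)$.
Then (1) follows by changing one coordinate at a time.

For (2), suppose $f_i(w^\frown a_0)=f_{i'}({w'}^\frown a_0)$, and that $w$ and $w'$ have distinct letters $a$ and $a'$ in some position.
Let $\omega$ be the parameter word of length $n$ which has the common letter wherever $w$ and $w'$ agree, and elsewhere has one variable for each ordered pair of letters that occurs.
Then $w=\omega(u)$ and $w'=\omega(u')$ for some $u,u'$.
Let $x$ be the variable for $(a,a')$.
Composed with $\psi$, the words $\omega^\frown a_0$, $\omega^\frown x$ and $\omega^\frown a'$ have the same color.
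Evaluating at $u$ and $u'$ gives
\begin{equation}
f_i(w^\frown a)=f_{i'}({w'}^\frown a')=f_i(w^\frown a').
\end{equation}
Hence $a\mathrel{\theta_i}a'$.
\end{proof}

The relations $\theta_i$ need not be canonical.
We correct this by enlarging the alphabet.

\begin{lem}\label{lem.alphabet}
Given a $Q$-set $B$ and $l\ge1$, there are a $Q$-set $A$ and $k\ge 1$ such that for any equivalence relations $\theta_1,\dots,\theta_l$ on $A$, some embedding $B\to A^k$ pulls each $\theta_i^k$ back to a canonical equivalence relation.
\end{lem}

\begin{proof}
Any embedding into a $k$-th power pulls $E_X^k$ back to $E_X$.
So the general case follows by iterating the case $l=1$.
Enlarging $B$, we may assume $\hat Q\sse B$.

List the quadruples $(b,b',c,c')$ from $B$ with $c\ne c'$ and $d(b,b')\le d(c,c')$.
Repeat this list $|B|$ times, to obtain $q_0,\dots,q_{r-1}$.
Let $A_0=B$, and obtain $A_{s+1}\supseteq A_s$ by applying Lemma \ref{lem.glue} to $A_s$ and $q_s$.
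Let $A=A_r$ and $k=4^r$.

Given $\theta$ on $A$, let $\eta_r=\theta$, and let $\eta_s$ be the pullback of $\eta_{s+1}^4$ along the embedding $x\mapsto(x,g_1(x),g_2(x),g_3(x))$ of $A_s$ into $A_{s+1}^4$.
Repeating coordinates if necessary, each $\eta_s$ is a pullback of $\theta^k$ along an embedding.
The restrictions $\eta_s\restriction B$ increase with $s$, so they change fewer than $|B|$ times.
Hence they have a constant value $\eta$ throughout one full repetition of the list.

Let $q_s=(b,b',c,c')$ belong to that repetition.
If $b\mathrel{\eta_s}b'$, then $c\mathrel{\eta_{s+1}}c'$, by \eqref{eq.glue}.
Thus there is an upward closed $D\sse Q$ such that, on $B$, $b\mathrel{\eta}b'$ iff $d(b,b')\in D$.
If $X,Y\in D$ are distinct, then in $\hat Q$ we have $X\mathrel{\eta}1\mathrel{\eta}Y$, so $X\wedge Y\in D$.
Therefore $D$ has a least element $X$, and $\eta=E_X$.
\end{proof}

\begin{defn}
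A function $f$ on $P\times B$ is \emph{canonical} if each $p\in P$ has a \emph{type} $X(p)\in Q$ such that
\begin{enumerate}
\item[(C1)] if $b\mathrel{E_{X(p)}}b'$, then $f(p,b)=f(p,b')$;
\item[(C2)] if $f(p,b)=f(p',b')$, then $p\equiv_{X(p)}p'$ and $b\mathrel{E_{X(p)}}b'$.
\end{enumerate}
\end{defn}

Composing with a fibered embedding preserves (C1) and (C2), with the same types.

\begin{thm}[Finite Canonization Theorem]\label{thm.finite}
Let $P$ be a finite parameter set whose members are all $\equiv_m$-equivalent, let $B$ be a $Q$-set, and let $l$ be given.
There is a $Q$-set $C$ such that for any $l$ functions on $P\times C$, their compositions with some one fibered embedding $P\times B\to P\times C$ are all canonical.
\end{thm}

\begin{proof}
By iteration we may assume $l=1$, and we may assume $P\ne\emptyset$.
The quotient $P/{\equiv_1}$ is a $Q$-set, with $d([p],[p'])$ the largest $X$ such that $p\equiv_Xp'$.
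Take $A$ and $k$ from Lemma \ref{lem.alphabet}, for $(P/{\equiv_1})\times B$ and $|P|$ relations.
Take $n'$ from Lemma \ref{lem.HJ}, for $A$, $I=P$ and $n=k$.
Let $C=A^{n'}$.

Given $f$, let $\chi$ and $\theta_p$ be as in Lemma \ref{lem.HJ}.
Choose an embedding $g:(P/{\equiv_1})\times B\to A^k$ pulling each $\theta_p^k$ back to some $E_{X(p)}$.
Then $\vp_p(b)=\chi(g([p],b))$ defines a fibered embedding.
Parts (1) and (2) of Lemma \ref{lem.HJ} give (C1) and (C2).
\end{proof}

\section{The Ramsey-classification theorem for $\cR(Q,P)$}\label{sec.class}

We work in $M$.
The theorem treats a whole definable family of functions at once, which will allow $M$ to be uncountable.

\begin{thm}\label{thm.class}
Let $f:M\times\bT\to M$ be definable.
There are $\vp\in\cR(Q,P)$ and definable maps $\xi:M\times P\to Q\cup\{*\}$ and $v:M\times P\to M$ with the following properties.
Write $g_u(s)=f(u,\vp(s))$, and let $s=(j,p,b)$ and $s'=(j',p',b')$ be points of $\bT$ with $j,j'>u$.
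\begin{enumerate}
\item If $\xi(u,p)=*$, then $g_u(s)=v(u,p)$.
\item If $\xi(u,p)=\xi(u,p')=X\in Q$, then $g_u(s)=g_u(s')$ implies $s\sim_Xs'$. The converse holds when $p=p'$.
\end{enumerate}
\end{thm}

\begin{proof}
We first canonize within blocks.
Given $j$, take $C$ from Theorem \ref{thm.finite} for $P_j$, $B_j$ and $2j$ functions.
Choose $\nu(j)$, larger than the earlier values of $\nu$, so that $\rho(\nu(j))=\rho(j)$ and $C$ embeds into $B_{\nu(j)}$.
On the resulting copy of $P_j\times C$, canonize $f(u,\cdot)$ and the characteristic function of ``$f(u,\cdot)\le j$'', for all $u<j$.
Making least choices, we obtain a member of $\cR(Q,P)$.

After composing with it, we may assume that these functions are canonical on $\bT(j)$ itself.
Let $X_j(u,p)$ be the type of $p\in P_j$ for $f(u,\cdot)$.
A canonical function takes at least $j+3$ values on a fiber of type greater than $m$.
So the characteristic functions are constant on fibers, and hence
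\begin{equation}\label{eq.large}
X_j(u,p)>m\quad\Longrightarrow\quad f(u,(j,p,b))>j\text{ for all }b\in B_j.
\end{equation}

Next we make the types independent of the block.
Let $\Gamma_j$ consist of the codes of the following tuples, for $u<j$ and $p\in P_j$:
the tuple $(0,u,p,X_j(u,p))$, and, if $X_j(u,p)=m$, the tuple $(1,u,p,z)$, where $z$ is the constant value of $f(u,\cdot)$ on that fiber.

For each $\equiv_m$-class $D$ and each $h$, take the lexicographically least subset of $[0,h)$ which equals $\Gamma_j\cap[0,h)$ for unboundedly many $j$ with $\rho(j)\in D$.
By the pigeonhole principle in $M$, these sets exist and cohere.
Their union $\Gamma^D$ is definable uniformly in $D$.
Given $u$ and $p\in D$, there is exactly one $X$ with $(0,u,p,X)\in\Gamma^D$, and at most one $z$ with $(1,u,p,z)\in\Gamma^D$.
If $z$ exists, let $\xi(u,p)=*$ and $v(u,p)=z$.
Otherwise, let $\xi(u,p)=X$ and $v(u,p)=0$.

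Now define a new increasing map $\nu$ by recursion.
Let $h_j$ bound all values of $f(u,\cdot)$, $u<j$, on the blocks $\bT(\nu(j'))$, $j'<j$.
Let $D$ be the class of $\rho(j)$.
Choose $\nu(j)>h_j$ with $\rho(\nu(j))\in D$ so that, for all $u<j$ and $p\in P_j$, the sets $\Gamma_{\nu(j)}$ and $\Gamma^D$ agree on every $(0,u,p,X)$ and on every $(1,u,p,z)$ with $z\le\max(h_j,v(u,p))$.
Let $\vp(j,p,b)=(\nu(j),p,b)$.

Part (1) is immediate.
If $u<j$ and $\xi(u,p)\in Q$, then $g_u(j,p,b)>h_j$.
This follows from \eqref{eq.large} when $\xi(u,p)>m$, and from the choice of $\nu(j)$ when $\xi(u,p)=m$.
So in (2), $g_u(s)=g_u(s')$ implies $j=j'$.
The rest is (C1) and (C2).
\end{proof}

\section{Semidistributivity of cuts}\label{sec.cuts}

Throughout this section, $N$ is an end extension of $M$ and $\Lt(N/M)$ is finite.
We let $e'<e$ be consecutive cuts, and $\mu$ the model given by Theorem \ref{thm.BG} (3).
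Paths, cycles and components of definable graphs are understood in the sense of the model.

The first lemma uses a coloring argument familiar from the study of Borel graphs of bounded degree \cite{KST}.
Given a \emph{level} function $\kappa$ on a set $S$, write $S_{<l}$ and $S_{\le l}$ for the sets of points of level $<l$ and $\le l$.

\begin{lem}\label{lem.components}
Suppose a definable set $S^0$ carries a definable graph and a definable level function $\kappa$, and that the graph induced on $S^0_{\le l}$ has degree at most $g(l)$, where $g\ge1$ is definable.
Let $t\in N$ lie in $S^0$, with $\kappa(t)\in e\setminus e'$.
Then there are a definable $S\sse S^0$ containing $t$ and a definable $\sigma$ such that, for all $l$, the components of $S_{<l}$ have size at most $\sigma(l)$.
\end{lem}

\begin{proof}
Let $\zeta(t)$ generate $M(t)\wedge e$, with $\zeta$ definable.
Since $M(\kappa(t))$ is cofinal in $e$, we have $\zeta(t)<h(\kappa(t))$ for some definable $h$.
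Let
\begin{equation}
\sigma(0)=1,\qquad\sigma(l+1)=(h(l)+1)(1+g(l)\sigma(l)).
\end{equation}
Color the vertices of level $l$ greedily, so that any two at distance at most $\sigma(l+1)$ in $S^0_{\le l}$ receive different colors.
This coloring $\gamma$ is definable, and is bounded by a definable function of the level.
So $\gamma(t)\in M(t)\wedge e$, say $\gamma(t)=f(\zeta(t))$.
Let
\begin{equation}
S=\{t'\in S^0:\zeta(t')<h(\kappa(t'))\text{ and }\gamma(t')=f(\zeta(t'))\}.
\end{equation}

We argue by induction on $l$.
Suppose $W\sse S_{\le l}$ is connected and has exactly $\sigma(l+1)+1$ vertices, of which $n$ have level $l$.
Then $n\ge1$, since $|W|>\sigma(l)$.
Deleting these $n$ vertices leaves at most $ng(l)$ connected parts, each of size at most $\sigma(l)$.
Hence $n>h(l)$.
So two vertices of level $l$ in $W$ have the same value of $\zeta$, and thus the same color.
This contradicts the choice of $\gamma$.
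\end{proof}

The next theorem makes no assumption on the finite lattice.

\begin{thm}\label{thm.bounded}
If $x,y\ge\mu$ and $x\vee e=y\vee e$, then $(x\wedge y)\vee e=x\vee e$.
\end{thm}

\begin{proof}
Let $x=M(u)$ and $y=M(v)$.
There are $z\in e$ and definable $F,F'$ with $v=F(u,z)$ and $u=F'(v,z)$.
Take $k\in\mu\setminus e'$ with $k\ge z$.
Let $S^0$ consist of the triples $(u',v',l)$ such that $v'=F(u',z')$ and $u'=F'(v',z')$ for some $z'\le l$.
The level of such a triple is $l$.
Join two triples of the same level if they share their first or their second coordinate.
The degrees at level $l$ are at most $2l$.

Apply Lemma \ref{lem.components} with $t=(u,v,k)$, and let $c$ code the component of $t$ in $S$.
This is the unique component containing a triple $(u,v',k)$, so $c\in M(u,k)=x$.
Likewise $c\in y$.
Finally, $t$ is determined by $c$ and an index below $\sigma(k+1)\in e$.
Hence $u\in(x\wedge y)\vee e$.
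\end{proof}

To remove the assumption $x,y\ge\mu$, we need two more lemmas.

\begin{lem}\label{lem.sparse}
Let $\mu=M(k)$ and $b\in e\setminus e'$.
There are a definable function $\beta$ and a definable set $R$ containing $k$ such that $\beta(k)\le b$, $\beta(k)\notin e'$, and $l<\beta(l')$ whenever $l<l'$ are in $R$.
\end{lem}

\begin{proof}
Since $\mu\le M(b)$, we have $k=f(b)$ for a definable $f$.
Let $\beta(l)$ be the least $z$ with $f(z)=l$, or $0$ if there is none.
Then $\beta(k)\le b$ and $\beta(k)\notin e'$.

Let $z_0=0$, and let $z_{n+1}$ be the least number exceeding $z_n$ and all $f(z)$, $z\le z_n$.
Define $n(l)$ by $z_{n(l)}\le l<z_{n(l)+1}$.
Then $n(k)\in e\setminus e'$, so $k=f'(n(k))$ for a definable $f'$.
Let $R$ consist of those $l$ for which $l=f(\beta(l))=f'(n(l))$ and $n(l)$ has the parity of $n(k)$.
If $l<l'$ are in $R$, then $n(l')\ge n(l)+2$.
Hence $\beta(l')>z_{n(l)+1}>l$.
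\end{proof}

Arguments like the following are known from the study of the $\omega$-property \cite{Kossak89}; we give the proof for completeness.

\begin{lem}\label{lem.semiregular}
Suppose $e'\ne M$.
If $D$ is a finite set in the sense of $N$ and $|D|\in e'$, then $D\cap e'$ is bounded in $e'$.
\end{lem}

\begin{proof}
Suppose not.
Let $e'=M(z)$, take $r\in e'\setminus M$ with $r\ge|D|$, and let $J=r^22^r+1\in e'$.
Each $x<J$ is defined in $e'$ by a prenex formula $\vartheta(x,a,z)$ with $a\in M$.
Using collection in $e'$, choose successively $b_1<\dots<b_n$ in $D\cap e'$ so that, for all $x'<J$, bounding the $i$-th quantifier by $b_i$ for every $i$ does not change the truth value of $\vartheta(x',a,z)$.

Truth for bounded formulas is definable.
So there is one map, definable in $N$, which recovers each $x<J$ from the code of its formula, its parameter $a$, and its set $\{b_1,\dots,b_n\}\sse D$.
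The first two are less than $r$.
Thus $N$ maps a set of size at most $r^22^r$ onto $[0,J)$, which is impossible.
\end{proof}

\begin{thm}\label{thm.SD}
If $\Lt(N/M)$ is upper semimodular, and in particular if it is modular, then every cut is semidistributive.
\end{thm}

\begin{proof}
We first check that for every cut $e$, every $x$, and every $y\le e$,
\begin{equation}\label{eq.mod}
(x\vee y)\wedge e=(x\wedge e)\vee y.
\end{equation}
Let $h$ be the height function.
By Theorem \ref{thm.BG} (2), joining with $e$ is strictly increasing on $[x\wedge e,x]$.
Together with semimodularity, this gives $h(x)-h(x\wedge e)=h(x\vee e)-h(e)$ for all $x$.
Let $y'=(x\wedge e)\vee y$ and $x'=x\vee y'$.
Since $x'\vee e=x\vee e$ and $x\wedge y'=x\wedge e$,
\begin{equation}
h(x'\wedge e)-h(x\wedge e)=h(x')-h(x)\le h(y')-h(x\wedge e).
\end{equation}
As $y'\le x'\wedge e$, this proves \eqref{eq.mod}.

The cut $M$ is trivially semidistributive.
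Suppose $e'$ is semidistributive, and let $C$ be an $e$-class.
By Theorem \ref{thm.bounded}, there is a least member $M(t)$ of $C$ above $\mu$.
Let $\mu=M(k)$ and $k=\kappa(t)$, with $\kappa$ definable.

\begin{claim}\label{claim.forest}
If $x_0,x_1\in C$ are not above $\mu$, then there is a $w\in M(t)$ such that $x_0\vee e'=M(w)\vee e'=x_1\vee e'$.
\end{claim}

\begin{proof}
Let $x_i=M(u_i)$, with $u_0$ even and $u_1$ odd.
Since $M(t)\le x_i\vee\mu$, there is a definable $H$ with $t=H(u_i,k)$ for $i<2$.
Since $x_i\wedge e\le e'$, Theorem \ref{thm.BG} (2) and \eqref{eq.mod} give
\begin{equation}
x_i\vee\mu=M(t)\vee(x_i\wedge e)\vee\mu\le M(t)\vee e'.
\end{equation}
So there are a definable $F$, an $r\in e'$, and $a_0,a_1<r$ with $u_i=F(t,a_i)$.
If both $u_i$ lie in $M(t)$, as they do when $e'=M$, we take $r=2$.

For any $t'$, let
\begin{equation}
V(t')=\{F(t',a):a\le\kappa(t')\text{ and }H(F(t',a),\kappa(t'))=t'\}.
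\end{equation}
Then $u_0,u_1\in V(t)$.
Join distinct $t'$ and $t''$ if $V(t')$ meets $V(t'')$.
A point lies in $V(t')$ for at most one $t'$ of each level, so the degrees among levels $\le l$ are at most $(l+1)^2$.
Take $S$ and $\sigma$ from Lemma \ref{lem.components}.
We shall thin the sets $V(t')$, $t'\in S$, until their incidence graph is a forest.

First we separate vertices of the same level.
Let $c(t')$ code the component of $t'$ in $S_{\le\kappa(t')}$.
Then $M(c(t),k)\le M(t)\le M(c(t),k)\vee e$.
By the minimality of $M(t)$, there is a definable $G$ with $t=G(c(t),k)$.
Let $S'=\{t'\in S:t'=G(c(t'),\kappa(t'))\}$.
Each component of $S_{\le l}$ contains at most one member of $S'$ of level $l$.

Next we deal with connections through lower levels.
Write $w\approx_lw'$ if $w=w'$, or if $w\in V(t')$ and $w'\in V(t'')$ for some $t',t''$ in one component of $S_{<l}$.
These equivalence relations increase with $l$, and their classes have size at most $(l+1)\sigma(l)$.
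Hence
\begin{equation}\label{eq.inter}
l\in e'\text{ and }w\approx_lw'\quad\Longrightarrow\quad M(w)\vee e'=M(w')\vee e'.
\end{equation}

Let $W=V(t)\cap\{F(t,a):a<r\}$.
For $w,w'\in W$, the least $l$ with $w\approx_lw'$ is at most $k+1$.
The set $D$ of these least values has size at most $r^2$.
So $D\cap e'$ is bounded in $e'$, trivially if $r=2$ and by Lemma \ref{lem.semiregular} otherwise.
It follows that some $b\in e\setminus e'$ lies strictly below all members of $D\setminus e'$.
Take $\beta$ and $R$ from Lemma \ref{lem.sparse} for this $b$.
Then $\approx_{\beta(k)}$-equivalent members of $W$ are $\approx_l$-equivalent for some $l\in e'$.

From each $\approx_{\beta(\kappa(t'))}$-class meeting $V(t')$, select the member $F(t',a)$ of $V(t')$ with $a$ least.
Let $V^*(t')$ be the set of selected points.
Let $w_i\in V^*(t)$ be the point selected from the class of $u_i$.
Then $w_i\in W$, so $M(w_i)\vee e'=x_i\vee e'$ by \eqref{eq.inter}.

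Consider the definable bipartite graph which joins each left vertex $t'\in S'$ with $\kappa(t')\in R$ to the right vertices $w\in V^*(t')$.
Suppose it has a cycle, and let $l$ be the largest level of a left vertex on it.
By the choice of $S'$, just one left vertex $t'$ on the cycle has level $l$.
By the choice of $R$, all the others have level less than $\beta(l)$.
So the two neighbors of $t'$ on the cycle are $\approx_{\beta(l)}$-equivalent, contrary to the definition of $V^*(t')$.
Thus the graph is a forest.

Root each of its trees at the vertex with least code.
The parent function is then definable.
If $t$ were the parent of $w_i$, then $k\in M(w_i)\le x_i\vee e'$.
This is impossible, since $(x_i\vee e')\wedge e=e'$ by \eqref{eq.mod}.
So $w_0$ and $w_1$ are both the parent of $t$, and this parent is the required $w$.
\end{proof}

If all members of $C$ are above $\mu$, then $M(t)$ is the least.
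Otherwise, by Claim \ref{claim.forest}, those which are not above $\mu$ lie in a single $e'$-class $C'\sse C$, and $C'$ has a member below $M(t)$.
The least member of $C'$ is then the least member of $C$.
\end{proof}

\begin{rem}
Lemma \ref{lem.semiregular} is the only place where the language matters, and the modular case does not need it.
Indeed, modularity gives $M(t)=(x_i\wedge M(t))\vee\mu$, so $x_i\wedge M(t)\in C$.
By Theorem \ref{thm.BG} (2), this model has the same join with $e'$ as $x_i$.
Replacing $x_i$ by it, we may take $r=2$.
Thus the modular case of Theorem \ref{thm.SD} also holds for full arithmetic.
\end{rem}

\section{The lattices of end extensions in terms of neutral elements}\label{sec.main}

We now apply Theorem \ref{thm.class} to add one layer to a given extension.

\begin{thm}\label{thm.step}
Suppose $M\preccurlyeq K$, $\Lt(K/M)$ is finite, $Q$ is a finite lattice, and $\tau:Q\to\Lt(K/M)$ preserves binary joins.
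Then $K$ has a conservative extension $N$ such that the members of $\Lt(N/M)$ not contained in $K$ can be listed as
\begin{equation}
N_{X,y},\qquad X\in Q,\quad\tau(X)\le y\le K.
\end{equation}
Here $N_{X,y}$ is cofinal in $N$, $N_{X,y}\wedge K=y$, and $N_{X,y}\le N_{X',y'}$ iff $X\le X'$ and $y\le y'$.
\end{thm}

\begin{proof}
Let $K=M(p^*)$.
For $y\in\Lt(K/M)$, fix a definable $\pi_y$ with $y=M(\pi_y(p^*))$.
The element $\pi_{y\vee y'}(p^*)$ is interdefinable with the pair $(\pi_y(p^*),\pi_{y'}(p^*))$.
So $p^*$ lies in a definable set $P$ on which, for all $y,y'$, the kernel of $\pi_{y\vee y'}$ is the intersection of the kernels of $\pi_y$ and $\pi_{y'}$.
Make $P$ a parameter set by letting $\equiv_X$ be the kernel of $\pi_{\tau(X)}$.

Let $t_n(u,s)$, $n<\omega$, list the parameter-free Skolem terms in two variables.
Let $\vp_0$ be the identity on $\bT$.
Let $\vp_{n+1}=\vp_n\circ\vp$, where $\vp$ is given by Theorem \ref{thm.class} for $f(u,s)=t_n(u,\vp_n(s))$.
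By compactness, some extension of $K$ contains a point $a\in\bigcap_n\ran\vp_n$ whose first coordinate is above $K$ and whose second coordinate is $p^*$.
Let $N=M(a)\supseteq K$.
Each $\vp_n^{-1}(a)$ also has first coordinate above $K$ and second coordinate $p^*$.

\begin{claim}\label{claim.decide}
For each formula $\vartheta(u,s)$, there are $n$ and a definable $Z\sse M\times P$ such that, for all $(j,p,b)\in\bT$ and $u<j$, $\vartheta(u,\vp_n(j,p,b))$ holds iff $(u,p)\in Z$.
\end{claim}

\begin{proof}
Consider the stage at which the characteristic function of $\vartheta$ was canonized.
If $\xi(u,p)\in Q$, then $g_u$ takes different values on the fibers over $p$ in different blocks beyond $u$.
As it has at most two values, $\xi$ is constantly $*$.
\end{proof}

In particular, for $u\in K$, $\vartheta(u,a)$ holds iff $(u,p^*)\in Z$.
So $N$ is conservative over $K$, and $K$ is a cut.

Let $\alpha_X(j,p,b)$ code $j$, $\pi_{\tau(X)}(p)$ and the $E_X$-class of $b$ in $B_j$.
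The kernel of $\alpha_X$ is $\sim_X$.
For $\tau(X)\le y\le K$, define
\begin{equation}
N_{X,y}=M(\alpha_X(a))\vee y.
\end{equation}
These models increase with $X$ and $y$.
They are cofinal in $N$, because $a$ is bounded by a definable function of its first coordinate.

Let $c\in N\setminus K$, say $c=t_n(u,a)$ with $u\in M$.
By Theorem \ref{thm.class} (1), the value $X=\xi(u,p^*)$ from that stage lies in $Q$.
Apply part (2) on the definable set $\{(j,p,b)\in\bT:j>u,\ \xi(u,p)=X\}$, which contains $\vp_{n+1}^{-1}(a)$.
Since $\vp_{n+1}$ preserves and reflects $\sim_X$, we obtain
\begin{equation}
M(\alpha_X(a))\le M(c)\le M(\alpha_X(a))\vee K.
\end{equation}
By Theorem \ref{thm.BG} (2), $M(c)=N_{X,y}$, where $y=M(c)\wedge K\ge\tau(X)$.
So there are only finitely many models $M(c)$.
Every intermediate model is a directed union of them, and hence is one of them.

To see that $N_{X,y}\wedge K=y$, suppose $g(p^*)=h(\alpha_X(a),\pi_y(p^*))$ with $g,h$ definable.
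By Claim \ref{claim.decide}, there are $n$, $u\in M$, and a definable $P'\sse P$ containing $p^*$ such that
\begin{equation}
g(p)=h(\alpha_X(\vp_n(j,p,b)),\pi_y(p))
\end{equation}
whenever $(j,p,b)\in\bT$, $p\in P'$ and $j>u$.
Suppose $p,p'\in P'$ and $\pi_y(p)=\pi_y(p')$.
Then $p\equiv_Xp'$, since $\tau(X)\le y$.
So $p$ and $p'$ lie in a common $P_j$ with $j>u$, and $(j,p,b)\sim_X(j,p',b)$ for any $b\in B_j$.
Hence $g(p)=g(p')$.
This shows that $g(p^*)\in y$.

Finally, suppose $N_{X,y}\le N_{X',y'}$.
Meeting with $K$ gives $y\le y'$.
Moreover, $\alpha_X(a)$ is a definable function of $\alpha_{X'}(a)$ and $p^*$.
By Claim \ref{claim.decide}, the same dependence holds on the image of a whole fiber under some $\vp_n$.
So $E_{X'}\sse E_X$ on some $B_j\supseteq\hat Q$.
Since $d(X',1)=X'$, we get $X\le X'$.
\end{proof}

\begin{thm}\label{thm.suff}
Let $e_0<\dots<e_n$ be a layering of a finite lattice $L$.
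Then every model $M$ has a conservative extension $N$ with an isomorphism $L\cong\Lt(N/M)$ which takes the layering onto the chain of cuts.
\end{thm}

\begin{proof}
We use induction on $n$, taking $N=M$ when $n=0$.
Let $e=e_{n-1}$, and let $K$ realize $[0,e]$ with its layering $e_0<\dots<e_{n-1}$.
Let $m$ be the atom of $[e,1]$, and let $Q=[m,1]$, so that $[e,1]=\{e\}\cup Q$.

By neutrality, $L$ is isomorphic to a sublattice $L'$ of $[e,1]\times[0,e]$ containing all pairs $(e,y)$ and $(X,e)$.
For $X\in Q$, let $\tau(X)$ be the least $y$ with $(X,y)\in L'$.
Joining with pairs $(e,y)$ shows that $(X,y)\in L'$ iff $y\ge\tau(X)$.
Meeting with pairs $(X,e)$ shows that $\tau$ is monotone.
As $L'$ is closed under joins, $\tau$ preserves binary joins.

Theorem \ref{thm.step} now gives $N$ with $\Lt(N/M)\cong L'$, and $N$ is the only new cut.
A conservative extension of a conservative extension is conservative.
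\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{thm.suff} gives (5) $\Rightarrow$ (4), and (4) $\Rightarrow$ (3) $\Rightarrow$ (2) $\Rightarrow$ (1) are immediate.
Assume (1).
By Theorem \ref{thm.SD} and Fact \ref{fact.neutral}, all cuts are neutral.
For consecutive cuts $e'<e$, the model $e'\vee\mu$ is the only atom of $[e',e]$.
So the cuts form a layering.
\end{proof}

The proof shows more: in a finite modular lattice, the possible chains of cuts of end extensions are exactly the layerings.

We next return to ultrafilters.
For an ultrafilter $\mathcal U$ on a countable set, let $\Lt(\mathcal U)$ be the lattice of submodels of the ultrapower by $\mathcal U$ of $\bN$, with all functions named.
Its finitely generated members are the ultrapowers by the Rudin--Keisler images of $\mathcal U$.

\begin{thm}
Assume CH.
A finite modular lattice is isomorphic to some $\Lt(\mathcal U)$ iff it has a layering.
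\end{thm}

\begin{proof}
Every extension of $\bN$ is an end extension.
So necessity follows as above, by the remark after Theorem \ref{thm.SD}.

For sufficiency, we modify the proof of Theorem \ref{thm.step}, with $M=\bN$.
List all functions on $\bN\times\bT$ in type $\omega_1$.
Build $\vp_\gamma\in\cR(Q,P)$, $\gamma<\omega_1$, with ranges decreasing modulo finite sets, proceeding as before at successor stages.
At a limit $\gamma$, take an increasing cofinal sequence $(\gamma_j)_{j<\omega}$, and let $\vp_\gamma(j,p,b)=\vp_{\gamma_j}(\nu(j),p,b)$.
Here $\nu(j)\ge j$ and $\rho(\nu(j))=\rho(j)$, and $\nu(j)$ is so large that the image of $\bT(j)$ lies in a block beyond the earlier ones and inside $\ran\vp_{\gamma_i}$ for all $i\le j$.

The rest of the proofs of Theorems \ref{thm.step} and \ref{thm.suff} is unchanged.
The final model $\bN(a)$ is the ultrapower by $\{Z\sse\bT:a\in Z\}$.
\end{proof}

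We finish with some instances of the criterion.
It can be tested in polynomial time, since a layering is a path in a directed graph on the neutral elements.

\begin{examples}
In a distributive lattice, every maximal chain is a layering.
So Theorem \ref{thm.suff} contains Theorem \ref{thm.dist}.

Let $\mathbf B=\{0,a,b,a\vee b\}$ be the four-element Boolean lattice.
Attach a copy of $\mathbf M_3$ whose bottom is $a\vee b$.
In the resulting modular lattice, $0<a<1$ is a layering.
So this eight-element lattice is realized by an end extension of every model.

Now attach $\mathbf M_3$ along an edge instead: its bottom is $b$, and its atoms are $a\vee b$, $u$ and $v$.
This modular lattice has seven elements, and the chain $0<a<1$ satisfies the conditions of Blass and Gaifman.
However, $u\vee a=v\vee a=1$ while $(u\wedge v)\vee a<1$, so $a$ is not neutral.
Neither are the three atoms of the diamond.
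The last interval of a layering would therefore be $[0,1]$ or $[b,1]$, and both have more than one atom.
So no end extension of any model realizes this lattice.

Lastly, $\mathbf N_5$ has two atoms and no neutral elements besides $0$ and $1$, so it has no layering.
By Theorem \ref{thm.known} (3), modularity cannot be dropped from the implication (2) $\Rightarrow$ (5).
Both parts of Problem \ref{prob} remain open for nonmodular lattices in general.
\end{examples}

\end{document}
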